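\documentclass[12pt]{amsproc}

\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\Aut{{\rm Aut}}
\newcommand\PSL{{\rm PSL}}
\newcommand\PSU{{\rm PSU}}
\newcommand\PSp{{\rm PSp}}
\newcommand\AGL{{\rm AGL}}
\newcommand\eps{\varepsilon}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}

\title[Generalized quadrangles with lines of prime size]{On automorphisms of generalized quadrangles with lines of prime size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we consider a thick generalized quadrangle $\mathcal{Q}$ of order $(s,t)$ such that $s>t$ and $s+1$ is prime. We determine exactly how many lines an automorphism of order $s+1$ fixes, and we show that such an automorphism can exist only if
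\[ \left\lceil \frac{t^2}{s+1}\right\rceil (s+1) < t(t+1) \]
and either $s=t^2$ or $s+1<t^{9/5}$. This sharpens an inequality of Afton and Swartz, which they used to exclude point-transitive groups for certain orders. Using the classification of finite simple groups, we then settle that question for all of these orders: the automorphism group of $\mathcal{Q}$ is transitive on points if and only if $\mathcal{Q}$ is the Hermitian quadrangle $H(3,t^2)$.
\end{abstract}

\maketitle

\section{Introduction}

A finite \textit{generalized quadrangle} $\calQ$ of \textit{order} $(s,t)$ consists of a set $\calP$ of points, a set $\calL$ of lines, and an incidence relation between them, subject to two axioms (see \cite{fgq}):

\begin{description}
 \item[Incidence] There are $s+1$ points on every line and $t+1$ lines through every point, and at most one line joins two distinct points.
 \item[Projection] If the point $P$ is not on the line $\ell$, then exactly one point of $\ell$ is joined to $P$ by a line.
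\end{description}

We call $\calQ$ \textit{thick} when $s,t\ge 2$. An \textit{automorphism} of $\calQ$ permutes the points and the lines and preserves incidence. The classical examples have large automorphism groups, and one would like to know how much symmetry a quadrangle of any other order could have. Afton and Swartz \cite[Theorem 1.1]{AS} proved that, if $s>t>1$ and $s+1$ is prime, then an automorphism of order $s+1$ can exist only when
\begin{equation}\label{eq:AS}
 s \left\lceil \left\lceil \frac{t^2}{s+1}\right\rceil\frac{s+1}{t} \right\rceil \le t(s+t).
\end{equation}
Under the same hypotheses, we prove the following.

\begin{thm}\label{thm:main}
Suppose that a thick generalized quadrangle of order $(s,t)$, with $s>t$ and $s+1$ prime, admits an automorphism $x$ of order $s+1$. Then
\begin{enumerate}[(i)]
 \item $x$ fixes exactly $\lceil t^2/(s+1)\rceil(s+1)-t^2+1$ lines;
 \item $\displaystyle \left\lceil \frac{t^2}{s+1}\right\rceil (s+1) < t(t+1)$;
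 \item either $s=t^2$ or $s+1<t^{9/5}$.
\end{enumerate}
\end{thm}

To compare the two results, let $e$ be the least nonnegative residue of $-t^2$ modulo $s+1$. Inequality \eqref{eq:AS} says that $e\le t\lfloor t^2/s\rfloor$, which holds automatically when $s(s+t)\le t^3$. Part (ii) says that $e<t$. Thus the outer ceiling in \eqref{eq:AS} always takes the value $t+1$, and \eqref{eq:AS} reduces to Higman's inequality $s\le t^2$.

Part (ii) takes a simple form when $t$ divides $s$. The case $t/2<n<t$ of the next result is \cite[Corollary 1.5]{AS}. For $n=t-1\ge2$, Swartz \cite{Swartz} has recently shown that the quadrangle itself does not exist.

\begin{cor}\label{cor:multiple}
Let $n,t\ge2$ be integers such that $nt+1$ is prime. If $n$ does not divide $t$, then no generalized quadrangle of order $(nt,t)$ has an automorphism of order $nt+1$.
\end{cor}

The principal application of \eqref{eq:AS} in \cite{AS} is that a quadrangle whose order violates it has no point-transitive group \cite[Corollary 1.2]{AS}. Our second theorem removes the inequality from this statement altogether.

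\begin{thm}\label{thm:transitive}
Suppose that $\calQ$ is a thick generalized quadrangle of order $(s,t)$ with $s>t$ and $s+1$ prime. Then $\Aut(\calQ)$ is transitive on points if and only if $\calQ$ is isomorphic to the Hermitian quadrangle $H(3,t^2)$. In that case, $s+1=t^2+1$ is a Fermat prime.
\end{thm}

Interchanging points and lines gives the dual form.

\begin{cor}\label{cor:dual}
A thick generalized quadrangle of order $(s,t)$ with $t>s$ and $t+1$ prime has a line-transitive automorphism group if and only if it is isomorphic to the elliptic quadric $Q(5,s)$.
\end{cor}

Burness, Feng, and Lu \cite{BFL} have proved, for arbitrary orders, that a thick quadrangle is classical if it has a flag-transitive group that is primitive on both points and lines. Theorem \ref{thm:transitive} restricts the order, but assumes neither primitivity nor transitivity on lines. Its proof uses the classification of finite simple groups, whereas that of Theorem \ref{thm:main} does not. Both proofs start from an exact form of Benson's congruence, which is a special case of a trace formula of Ishida \cite{Ishida}.

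We expect that $s=t^2$ is the only possibility in Theorem \ref{thm:main}. Theorem \ref{thm:transitive} confirms this for point-transitive quadrangles, but we have not proved it in general; see Conjecture \ref{conj}.

Section \ref{sect:background} recalls the results that we need, and Section \ref{sect:prime} studies individual automorphisms. We prove Theorem \ref{thm:main} in Section \ref{sect:ineq}, discuss its consequences and limits in Section \ref{sect:conseq}, and prove Theorem \ref{thm:transitive} in Section \ref{sect:trans}. Appendix \ref{app} lists the small orders.

\section{Background}\label{sect:background}

From now on, $\calQ$ is a thick generalized quadrangle of order $(s,t)$. We identify a line with its set of points, and we call two lines \textit{opposite} if they are not concurrent. Since $\calQ$ has no triangles, pairwise concurrent lines have a common point. For an automorphism $x$, we follow the notation of \cite{AS}: $\calQ_x$ is the substructure of fixed points and lines, $\alpha_0(x)$ and $\beta_0(x)$ are the numbers of fixed points and fixed lines, $\calP_1(x)$ is the set of points that $x$ moves to a different collinear point, and $\alpha_1(x)=|\calP_1(x)|$.

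\begin{lem}[{\cite[Sections 1.2 and 1.10]{fgq}}]\label{lem:basics}
The following hold.
\begin{enumerate}[(i)]
 \item $|\calP|=(s+1)(st+1)$ and $|\calL|=(t+1)(st+1)$.
 \item $s+t$ divides $st(s+1)(t+1)$, and $s\le t^2$.
 \item The collinearity graph is connected, with eigenvalues $s(t+1)$, $s-1$, and $-t-1$.
 \item If each line in a nonempty set $\Lambda\subseteq\calL$ meets exactly $d$ other lines of $\Lambda$, then $d\le t-1+|\Lambda|/(t+1)$.
\end{enumerate}
\end{lem}

Part (iv) is the usual eigenvalue bound for an induced subgraph, applied to the concurrency graph. The next two results are due to Payne and to Benson, respectively.

\begin{lem}[{\cite[1.4.1]{fgq}}]\label{lem:Payne}
Let $X$ and $Y$ be disjoint nonempty sets, each consisting of pairwise opposite lines. If every line of $X$ meets every line of $Y$, then $(|X|-1)(|Y|-1)\le t^2$.
\end{lem}

\begin{lem}[{\cite[1.9.1]{fgq}}]\label{lem:Benson}
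Every automorphism $x$ satisfies
\[(t+1)\alpha_0(x)+\alpha_1(x)\equiv (s+1)(t+1) \pmod{s+t}.\]
\end{lem}

\begin{lem}[{\cite[2.2.1, 2.4.1]{fgq}}]\label{lem:types}
For an automorphism $x\ne1$, one of the following holds:
\begin{enumerate}[(a)]
 \item no line is fixed and the fixed points are pairwise noncollinear, or dually;
 \item some fixed point is collinear with all fixed points and lies on all fixed lines, or dually;
 \item $\calQ_x$ is a grid, not necessarily square, or a dual grid;
 \item $\calQ_x$ is a proper thick subquadrangle of order $(s',t')$. Here $s'=s$ or $s't'\le s$, and also $t'=t$ or $s't'\le t$.
\end{enumerate}
\end{lem}

We turn to groups. For a simple group $T$, let $\mu(T)$ be the least index of a proper subgroup. We take the orders of the simple groups and the values of $\mu(T)$ from \cite{Atlas} and \cite[Table 4]{GMPS}.

\begin{lem}[{see \cite{DM,Guralnick}}]\label{lem:primedegree}
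A transitive group of prime degree $p\ge11$ either lies in $\AGL_1(p)$ or is almost simple. In the latter case its socle is $A_p$; or $\PSL_d(q_0)$ with $p=(q_0^d-1)/(q_0-1)$; or $\PSL_2(11)$ or $M_{11}$ with $p=11$; or $M_{23}$ with $p=23$.
\end{lem}

It follows that \textit{a normal subgroup of prime power order of a point stabilizer in such a group has order at most $p-1$}. This is clear in the affine case. For socle $\PSL_d(q_0)$, such a subgroup lies in the unipotent radical, of order $q_0^{d-1}$, and in the other cases it is trivial.

We count the Tits group among the sporadic groups. Let $T$ be a simple group of Lie type in characteristic $\rho$, with Sylow $\rho$-subgroup $U$ and Borel subgroup $B=N_T(U)$. Let $W$ and $\Phi$ be the Weyl group and root system of its $BN$-pair. We write $B_I$ for the parabolic subgroup associated with a proper subset $I$ of the simple roots, and we put $U_I=O_\rho(B_I)$.

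\begin{lem}\label{lem:Lie}
With this notation, the following hold.
\begin{enumerate}[(i)]
 \item $|T|<|U|^3$.
 \item Every proper subgroup of $T$ containing $U$ is a normal subgroup of some $B_I$.
 \item $C_T(U_I)\le U_I$.
 \item $|T:B_I|^2\le |U_I|^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the order formulae. By Tits's lemma, a subgroup as in (ii) lies between $O^{\rho'}(B_I)$ and $B_I$ for some $I$, and the quotient of these two groups is abelian. For this and for (iii), see \cite[Section 2.6]{GLS}.

Part (iv) is clear in rank one, where $|T:B|=|U|+1$. In general, $|T:B_I|=\sum q_w$, where $w$ runs over the shortest representatives of the cosets of $W_I$ and $q_w=|BwB|/|B|\ge 2^{l(w)}$. The largest term is $|U_I|\ge2^u$, where $u=|\Phi^+\setminus\Phi_I|$. Multiplication by the longest element of $W$ permutes the cosets and replaces $q_w$ by $|U_I|/q_w$. Hence
\[ \frac{|T:B_I|}{|U_I|}=\sum q_w^{-1}\le\sigma:=\sum 2^{-l(w)},\]
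and it suffices to show that $\sigma^2\le|U_I|$. This holds for ${}^2F_4(q)$, where $\sigma\le16$ and $|U_I|\ge q^{10}$. Otherwise we may take $\Phi$ to be reduced and crystallographic, and Macdonald's formula \cite{Macdonald} gives
\[\sigma=\prod_{\alpha\in\Phi^+\setminus\Phi_I}\frac{1-2^{-{\rm ht}(\alpha)-1}}{1-2^{-{\rm ht}(\alpha)}}\le \left(\frac32\right)^c\left(\frac76\right)^{u-c},\]
where $c$ is the number of simple roots outside $I$. At least $c/2$ edges of the Dynkin diagram have an end outside $I$, and each gives a root of height two outside $\Phi_I$. So $u-c\ge c/2$, and
\[\sigma^2\le 2^u\left(\frac98\right)^c\left(\frac{49}{72}\right)^{u-c}\le 2^u\left(\frac{81}{64}\cdot\frac{49}{72}\right)^{c/2}\le 2^u. \qedhere\]
\end{proof}

\section{Automorphisms of prime order}\label{sect:prime}

We assume for the rest of the paper that $s>t$. We first record what this means for fixed substructures; similar estimates appear in \cite[Section 2]{BPP}.

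\begin{lem}\label{lem:fixed}
Let $y\ne1$ be an automorphism of $\calQ$.
\begin{enumerate}[(i)]
 \item If $\calQ_y$ is a thick subquadrangle of order $(s',t')$, then $s'\le t$ and $s't'\le s$.
 \item $\alpha_0(y)\le(s+1)(t+1)$.
 \item If $y$ fixes a line $\ell$ pointwise and fixes a line opposite $\ell$, then $\calQ_y$ is a grid. In particular, $y$ fixes exactly two lines through each point of $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma \ref{lem:types}. In (i), if $t'<t$, then $s't'\le t$. If $t'=t$, then $s'<s$, so $s't\le s\le t^2$. This proves (i), and also (ii) in case (d). In cases (a) and (b) there are at most $1+s(t+1)$ fixed points, and a dual grid has at most $2(t+1)$. A grid has $(s_1+1)(s_2+1)$ points with $s_1\le s_2\le s$, and $s_1\le t$ by Lemma \ref{lem:Payne}. This proves (ii). In (iii), $\calQ_y$ contains an ordinary quadrangle and a line with $s+1$ points, so it is a grid or a thick subquadrangle with $s'=s$. The latter contradicts (i).
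\end{proof}

The next lemma turns Benson's congruence into an equality. Once we know that there are no fixed points, it is a case of \cite[Proposition 4.4]{Ishida}, and it rests on the classical fact that projective characters vanish on elements of order $p$. We include the short argument.

\begin{lem}\label{lem:exact}
Let $p>t+1$ be a prime dividing $s+1$, and let $x$ be an automorphism of order $p$. Then $\alpha_0(x)=0$ and $\alpha_1(x)=(s+1)(t+1)$.
\end{lem}

\begin{proof}
Every line through a fixed point is fixed, as $p>t+1$, and carries at least $p$ fixed points, as $p\mid s+1$. So if $x$ fixed a point, then $\calQ_x$ would be a thick subquadrangle with $s'\ge p-1>t$, contrary to Lemma \ref{lem:fixed}(i).

Let $A$ be the adjacency matrix of the collinearity graph and $J$ the all-one matrix. By Lemma \ref{lem:basics}, the projection onto the $(s-1)$-eigenspace is
\[E=\frac{1}{s+t}\left(A+(t+1)I-\frac{t+1}{st+1}J\right).\]
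Modulo $p$ we have $s+t\equiv t-1$ and $st+1\equiv 1-t$, so the entries of $E$ lie in the ring $\mathbb{Z}_p$ of $p$-adic integers. As $x$ fixes no point, $\mathbb{Z}_p^{\calP}$ is a free module over the local ring $\mathbb{Z}_p\langle x\rangle$. The image of $E$ is a direct summand of this module and is therefore also free. Hence $x$ has trace zero on it, that is,
\[0={\rm tr}(xE)=\frac{\alpha_1(x)-(s+1)(t+1)}{s+t}.\qedhere\]
\end{proof}

This exact count also restricts the automorphisms that fix a line pointwise, which will be essential in Section \ref{sect:trans}.

\begin{lem}\label{lem:kernel}
Suppose that $p=s+1$ is prime, and let $x$ be an automorphism of order $p$ that fixes a line $\ell$. Let $K$ be a group of automorphisms that fixes $\ell$ pointwise and is normalized by $x$.
\begin{enumerate}[(i)]
 \item If $r$ is a prime not dividing $t$, then $x$ centralizes every $x$-invariant $r$-subgroup of $K$.
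 \item $|K|$ is coprime to $p(t+1)(st+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:exact}, $p\nmid|K|$. Let $R$ be an $x$-invariant $r$-subgroup of $K$, where $r\nmid t$. Through each point of $\ell$, the group $R$ fixes at least one further line. If no nonidentity element of $R$ fixes a point off $\ell$, then $R$ is semiregular on the $s$ remaining points of such a line. Then $|R|<p$, and $x$ centralizes $R$.

Suppose instead that some $y\in R\setminus\{1\}$ fixes a point off $\ell$. As $r\nmid t$, it fixes a line $\ell'$ through that point and opposite $\ell$, so $\calQ_y$ is a grid by Lemma \ref{lem:fixed}(iii). Thus $R$ fixes exactly one further line through each point of $\ell$. Let $X$ be the set of these $s+1$ lines, and let $Y$ be the set of lines meeting all of them. Both sets are invariant under $R\langle x\rangle$, each consists of pairwise opposite lines, and $\ell,\ell'\in Y$. Lemma \ref{lem:Payne} gives $|Y|\le t^2/s+1<p$. Hence $x$ fixes every line of $Y$, and so does $[R,x]$. By Lemma \ref{lem:fixed}(iii), $[R,x]$ is semiregular on $t-1$ of the lines through a point of $\ell$. Its order is therefore less than $p$, and coprime action gives $[R,x]=[R,x,x]=1$. This proves (i).

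For (ii), let $r$ be a prime dividing $|K|$. We may assume that $r\nmid t$. Take $R$ to be an $x$-invariant Sylow $r$-subgroup of $K$, and let $y\in R$ have order $r$. By (i), $y$ permutes the set $\calP_1(x)$, which has size $p(t+1)$ and contains $\ell$. Since $r\nmid pt$, it fixes a point off $\ell$. As above, $\calQ_y$ is then a grid whose point set is the union of some lines of $Y$, say $s_1+1$ of them. These lines are fixed by $x$ and so lie in $\calP_1(x)$. Counting the elements fixed by $y$ in $\calP_1(x)$, on a line of $X$, and among the lines through a point of $\ell$, we obtain in turn
\[s_1\equiv t,\qquad s_1\equiv s,\qquad t\equiv1\pmod r.\]
Since $s$ is even, $r$ is odd, and so $(t+1)(st+1)\equiv4\not\equiv0\pmod r$.
\end{proof}

\section{Proof of the inequalities}\label{sect:ineq}

The first two parts of Theorem \ref{thm:main} hold in slightly greater generality.

\begin{lem}\label{lem:count}
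Let $p>t+1$ be a prime dividing $s+1$, and let $x$ be an automorphism of order $p$. Then $2\le\beta_0(x)\le t$ and $\beta_0(x)=\lceil t^2/p\rceil p-t^2+1$.
\end{lem}

\begin{proof}
Since $x$ fixes no point, its fixed lines are pairwise disjoint subsets of $\calP_1(x)$. Lemma \ref{lem:exact} now gives $\beta_0(x)\le t+1$. Also $\beta_0(x)\equiv|\calL|\equiv1-t^2\pmod p$. The values $0$, $1$, and $t+1$ are impossible, because $p$ divides none of $t^2-1$, $t^2$, and $t(t+1)$. Thus $t^2+\beta_0(x)-1$ is a multiple of $p$ lying strictly between $t^2$ and $t^2+t$, and it is the least multiple of $p$ above $t^2$.
\end{proof}

For the third part we need the divisibility condition.

\begin{lem}\label{lem:arith}
If $p=s+1$ is prime, then $s+t$ is coprime to $p$ and divides both $t^2(t+1)$ and $s^2(s-1)$. Moreover, $t\le s-2$, the number $st+1$ is odd and coprime to $p$, and
\[(t+1)^3<|\calP|\le p(p-2)^2,\qquad |\calL|\le(p-2)^3.\]
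\end{lem}

\begin{proof}
As $p<s+t<2p$, Lemma \ref{lem:basics}(ii) shows that $s+t$ divides $st(t+1)$. Now use $s\equiv-t\pmod{s+t}$. Since $2s-1$ is coprime to $s^2(s-1)$, we have $t\ne s-1$. Hence $(t+1)^2\le st+1\le(s-1)^2$, which gives the bounds. Finally, $s$ is even and $st+1\equiv1-t\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (ii) follow from Lemma \ref{lem:count} with $p=s+1$. We may therefore write
\begin{equation}\label{eq:ke}
 kp=t^2+e,\qquad 1\le e\le t-1.
\end{equation}
If $k=1$, then $s\ge t^2$, so $s=t^2$. Assume that $k\ge2$, and put $c=e-k$, so that $k(s+t)=t^2+kt+c$. By Lemma \ref{lem:arith},
\[j:=kt-\frac{t^2(t+1)}{s+t}\]
is an integer, and it satisfies
\begin{equation}\label{eq:j}
 j(t^2+kt+c)=kt\bigl((k-1)t+c\bigr).
\end{equation}
Since $1-k\le c<t$, we have $0<(k-1)t+c<kt$, and hence $0<j<k^2$. By \eqref{eq:j}, $jc=at$ for some integer $a$. Put $w=jk+a$; the bounds on $c$ give $0<w<j(k+1)$. Multiplying \eqref{eq:j} by $j/t$ and rearranging, we find that
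\[jw=ut,\qquad\text{where } u=k(w-j)-j^2.\]
In particular, $u$ is a positive integer.

Suppose that $u=1$. Then $t=jw$ and $c=aw$, so
\[k(s+t)=j^2w^2+(jk+a)w=(j^2+1)w^2=k(w-j)w^2.\]
It follows that
\[p=(w-j)w^2-jw+1=(w+1)(w^2-w+1-jw).\]
This contradicts the primality of $p$, because $1<w+1\le t+1<p$.

Therefore $u\ge2$, and $t<(k^2-1)^2(k+1)/2$. This bound is less than $14$ if $k=2$ and less than $2k^5/3$ if $k\ge3$, so $t+14<k^5$ in both cases. Since $(t+1)^5/t^4<t+14$ for $t\ge2$, we get $(t+1)/k<t^{4/5}$. By \eqref{eq:ke}, $p<t(t+1)/k<t^{9/5}$.
\end{proof}

\section{Consequences of the inequalities}\label{sect:conseq}

\begin{proof}[Proof of Corollary \ref{cor:multiple}]
If such an automorphism exists, then \eqref{eq:ke} reads $k(nt+1)=t^2+e$. Hence $k\equiv e\pmod t$. Both $k$ and $e$ lie between $1$ and $t-1$, so $k=e$ and $t=kn$.
\end{proof}

For example, the orders $(10,5)$, $(18,9)$, and $(22,11)$ satisfy \eqref{eq:AS} but are excluded by Corollary \ref{cor:multiple}. The order $(28,21)$ also satisfies \eqref{eq:AS} and violates Theorem \ref{thm:main}(ii).

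Some orders with $s<t^2$ satisfy all of our numerical conditions. Among them are $(t+2,t)$ whenever $t\ge8$ and $t+3$ is prime; here $e=t-6$. Another is $(4830,120)$, for which $u=2$ in the proof above and $s>t^{1.77}$. We have not been able to exclude such orders using a single automorphism, and we leave the following open.

\begin{conj}\label{conj}
The hypotheses of Theorem \ref{thm:main} imply that $s=t^2$.
\end{conj}

\section{Point-transitive generalized quadrangles}\label{sect:trans}

In this section, $p=s+1$ is prime and $\Aut(\calQ)$ is transitive on points. As $p$ divides $|\calP|$, there is an automorphism of order $p$, and Theorem \ref{thm:main} applies. By Appendix \ref{app}, either $(s,t)=(4,2)$ or $p\ge11$. Until the final proof, we assume that $p\ge11$, so that $t\ge4$, and we let $T$ be a minimal point-transitive subgroup of $\Aut(\calQ)$.

When a point $P$ and a line $\ell$ are understood, we write $H=T_P$ and $L=T_\ell$, and $K$ denotes the kernel of the action of $L$ on $\ell$.

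\begin{lem}\label{lem:orbits}
The following hold.
\begin{enumerate}[(i)]
 \item The Sylow $p$-subgroups of $T$ have order $p$.
 \item A $T$-orbit $\Omega$ on lines has length $b(st+1)$, where $b\le t+1$ is the number of lines of $\Omega$ through a point.
 \item Every line is fixed by an element of $T$ of order $p$. Hence $L/K$ is primitive of degree $p$, and Lemma \ref{lem:kernel} applies to $K$.
 \item $T$ is generated by its elements of order $p$.
\end{enumerate}
\end{lem}

\begin{proof}
A Sylow $p$-subgroup is semiregular on points by Lemma \ref{lem:exact}, and $p^2\nmid|\calP|$. This gives (i), and counting flags gives (ii). By (ii), $p\nmid|T:L|$, so $L$ contains an element of order $p$, which permutes the points of $\ell$ cyclically. This proves (iii). By connectedness, the elements of order $p$ generate a point-transitive subgroup, and (iv) follows from minimality.
\end{proof}

\begin{lem}\label{lem:simple}
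The group $T$ is a nonabelian simple group.
\end{lem}

\begin{proof}
Let $M$ be a minimal normal subgroup of $T$. If $p$ divides $|M|$, then $M=T$ by Lemma \ref{lem:orbits}(i) and (iv), and we are done because $|T|>p$. Suppose that $p\nmid|M|$. The $M$-orbits on points then have a common length $m>1$ dividing $st+1$.

These orbits cut each line $\ell$ into blocks for $L$. No orbit contains $\ell$, since it would then be invariant under an element of order $p$ and have length divisible by $p$. So each orbit meets each line at most once. Consequently, every $y\in M$ has $\alpha_1(y)=0$ and fixes each of its fixed lines pointwise. Two facts follow.
\begin{enumerate}[(a)]
 \item Every element of $M$ fixes a point. Otherwise, Lemmas \ref{lem:Benson} and \ref{lem:arith} would give $s+t\mid t+1$.
 \item If $r$ is a prime dividing $m$, then no element of $M$ of order $r$ fixes a line, by Lemma \ref{lem:kernel}(ii).
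\end{enumerate}
Fix such a prime $r$, and note that it is odd.

Suppose first that $M$ is abelian. Let $P$ be a point fixed by an element of $M$ of order $r$, let $\ell$ be a line through $P$, and put $\Lambda=\ell^M$. Since $\Lambda$ is $L$-invariant, all points of $\ell$ lie on the same number $b$ of lines of $\Lambda$, and $b\ge r\ge3$ by (b). Each line of $\Lambda$ has exactly one point in $P^M$, so $|\Lambda|=mb$. Lemma \ref{lem:basics}(iv) gives
\[p(b-1)\le t-1+\frac{mb}{t+1},\qquad\text{whence}\qquad m>\frac{b-2}{b}\,p(t+1)>\frac{st+1}{3}.\]
As $m$ divides the odd number $st+1$, we have $m=st+1$. Thus $M$ has $p$ orbits on points and, being abelian, at most $p$ distinct point stabilizers. Each has index $st+1>p$, so together they do not cover $M$. This contradicts (a).

Hence $M=S^j$ for a nonabelian simple group $S$. It has a subgroup of order $r^j$, which is semiregular on lines by (b). So $3^j\le|\calL|<p^3$, and $j<p$. Elements of order $p$ therefore normalize each simple factor, and $j=1$ by Lemma \ref{lem:orbits}(iv). No element of order $p$ centralizes $M$, for otherwise the normal subgroup $C_T(M)$ would be all of $T$. Thus $M$ has an automorphism of prime order $p\nmid|M|$. The only simple groups with such an automorphism are groups of Lie type over a field of order $q_0^p$, where it is conjugate to a field automorphism (see \cite{GLS}). But then $m\ge\mu(M)>2^p>st+1$, a contradiction.
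\end{proof}

We treat the alternating groups by counting fixed points, a method also used in \cite{BPP,BFL}.

\begin{lem}\label{lem:altspor}
The group $T$ is neither alternating nor sporadic.
\end{lem}

\begin{proof}
Suppose that $T=A_n$, so $n\ge p$. If $n\le12$, then $p=11$ and $|\calP|=891$ by Appendix \ref{app}. There is no subgroup of index $891$ in $A_{11}$: by \cite{Atlas}, it would lie in $A_{10}$, which has no maximal subgroup of index dividing $81$. So $n\ge12$. We have $891<\binom{12}{6}$, and $n(n-2)^2<\binom{n}{\lfloor n/2\rfloor}$ for $n\ge13$. Hence $|T:H|<\binom{n}{\lfloor n/2\rfloor}$.

By \cite[Theorem 5.2A]{DM}, a subgroup of such small index either contains the alternating group on at least $n/2+1$ letters, or is the stabilizer of a partition into two halves. The proportion of all $3$-cycles that lie in $H$ is at least $(n+2)/(8(n-1))$ in the first case and is $(n-4)/(4(n-1))$ in the second. Both exceed $1/8$. This proportion equals the proportion of points fixed by a $3$-cycle, which by Lemma \ref{lem:fixed}(ii) is at most $(t+1)/(st+1)<1/8$. This is a contradiction.

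Suppose that $T$ is sporadic. Since $p$ divides $|T|$ and $\mu(T)\le|\calL|\le(p-2)^3$, we have by \cite{Atlas} one of the following cases.
\[\begin{array}{c|l|l}
p&T&st+1\\ \hline
11&M_{11},M_{12},M_{22},M_{23},M_{24},J_1,HS,McL,Co_3&81\\
17&He&65,\ 129,\ 225\\
19&J_1&289\\
23&M_{23},M_{24},Co_2,Co_3&441\\
29&Ru&393,\ 561,\ 729
\end{array}\]
The last column comes from Appendix \ref{app}. As $st+1$ divides $|T|$, the pair $(T,|\calP|)$ is $(McL,891)$, $(Co_3,891)$, or $(He,3825)$. The maximal subgroups of index at most $|\calP|$ have index $275$, $276$, and $2058$, respectively, and in no case does this divide $|\calP|$.
\end{proof}

Thus $T$ is of Lie type, say over the field of order $q$ and characteristic $\rho$. We have $\rho\ne p$. Indeed, otherwise $T=\PSL_2(p)$ by Lemma \ref{lem:orbits}(i), and $st+1$, being coprime to $p(p-1)$, would divide $p+1$. The next lemma is where the Hermitian quadrangles arise.

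\begin{lem}\label{lem:classical}
If some $T$-orbit $\Omega$ on lines has length coprime to $\rho$, then $\calQ\cong H(3,t^2)$.
\end{lem}

\begin{proof}
Choose $\ell\in\Omega$ with $U\le L$, and let $x\in L$ have order $p$. By Lemma \ref{lem:Lie}(ii), $L$ is normal in some $B_I$. The normal $\rho$-subgroup $U_I$ of $L$ lies in $K$, since $L/K$ is primitive of degree $p$. By Lemma \ref{lem:Lie}(iii), $x$ does not centralize $U_I$, so $\rho\mid t$ by Lemma \ref{lem:kernel}(i). A $\rho$-element therefore cannot fix exactly two lines through a fixed point, and Lemma \ref{lem:fixed}(iii) shows that
\begin{equation}\label{eq:noopp}
 \text{no nonidentity element of $U_I$ fixes a line opposite $\ell$.}
\end{equation}
For $g\in B_I$, the line $\ell^g$ is fixed by $L$, hence by both $U_I$ and $x$. Distinct lines fixed by $x$ are opposite, so $\ell^g=\ell$ by \eqref{eq:noopp}. Thus $L=B_I$.

Let $\Sigma=\{\ell^w:w\in W\}$, a set of $|W:W_I|$ lines on which $W$ acts transitively. By the Bruhat decomposition, every pair of lines of $\Omega$ is the image under $T$ of a pair in $\Sigma$. The stabilizer of $\ell^w$ contains the root subgroups belonging to $(\Phi^+\cup\Phi_I)^w$. One of these lies in $U_I$ unless $(\Phi^+\cup\Phi_I)^w=\Phi^-\cup\Phi_I$, that is, unless $B_I^w$ is the parabolic subgroup opposite $B_I$. By \eqref{eq:noopp}, at most one line of $\Sigma$ is opposite $\ell$. Since $|\Omega|>t+1$, the lines of $\Omega$ are not pairwise concurrent. So each line of $\Sigma$ is opposite exactly one other, and $B_I$ is conjugate to its opposite.

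In particular, $|\Sigma|$ is even. If $|\Sigma|\ge6$, then $\Sigma$ contains two opposite lines and two concurrent lines that meet both of them, which produces a triangle. Hence $|W:W_I|$ is $2$ or $4$, and $W$ has type $A_1$, $B_2$, or $A_3$. Type $A_3$ does not occur, because there $B_I$ would not be conjugate to its opposite.

In type $A_1$, the group $T$ is $\PSL_2(q)$, $\PSU_3(q)$, ${}^2B_2(q)$, or ${}^2G_2(q)$. The $|U|+1$ lines of $\Omega$ are pairwise opposite, so $st=|U|$ by Lemma \ref{lem:orbits}(ii), and this is a power of $q$. Moreover, $p$ divides $|B:U|$, which divides $q^2-1$. Thus $t\equiv-st\equiv\pm1\pmod p$, contrary to $2\le t\le p-3$.

In type $B_2$, we may identify $\Omega$ with the line set of a classical or dual classical quadrangle $\Gamma$ associated with $T$. We have shown that two lines of $\Omega$ are concurrent in $\calQ$ exactly when they are concurrent in $\Gamma$. In particular, each point of $\calQ$ is on $b\ge2$ lines of $\Omega$. The points of $\Gamma$ and the points of $\calQ$ both correspond to the maximal sets of pairwise concurrent lines of $\Omega$, so $(\calP,\Omega)\cong\Gamma$. This quadrangle has order $(s,b-1)$, and comparing the numbers of points gives $b-1=t$. Therefore $\calQ\cong\Gamma$. Since $s>t$, either $\Gamma=H(3,q^2)$, of order $(q^2,q)$, or $\Gamma$ has order $(q^3,q^2)$. The latter is impossible because $q^3+1$ is not prime.
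\end{proof}

\begin{lem}\label{lem:divides}
If every $T$-orbit on lines has length divisible by $\rho$, then $\rho$ divides $st+1$.
\end{lem}

\begin{proof}
Suppose not. Then $\rho\nmid|\calP|$, so we may choose $P$ with $U\le H$, and $H$ is normal in some $B_I$. Let $\ell$ be any line through $P$. Since $L$ is transitive on $\ell$, the index $|H:H\cap L|$ is the number $b\le t+1$ of Lemma \ref{lem:orbits}(ii), which is divisible by $\rho$. In particular, $H$ fixes no line through $P$. As $\rho$ divides $|\calL|$, Lemma \ref{lem:kernel}(ii) gives $\rho\nmid|K|$.

If $H\ne B_I$, then $H$ fixes a second point $P'$, which cannot be collinear with $P$. So $H\cap L$ fixes a second point of $\ell$, namely the one collinear with $P'$. A point stabilizer in a primitive group that fixes a second point is trivial, so $H\cap L=K$. Then $|U|$ divides $b$, and $|T|\ge|\calP|>(t+1)^3\ge|U|^3$, contrary to Lemma \ref{lem:Lie}(i).

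Hence $H=B_I$. The group $U_I\cap L$ meets $K$ trivially, so it embeds as a normal $\rho$-subgroup of a point stabilizer in $L/K$. By the remark after Lemma \ref{lem:primedegree}, its order is at most $s$. Thus $|U_I|\le s(t+1)$, and Lemma \ref{lem:Lie}(iv) gives $|\calP|^2\le s^3(t+1)^3$. However, $s\ge t+2$ and $t\ge4$ imply that
\[|\calP|^2>s^2(s+1)^2t^2>s^3(t+4)t^2>s^3(t+1)^3.\qedhere\]
\end{proof}

It remains to exclude the possibility that $\rho$ divides $st+1$. In that case, $\rho$ is odd and does not divide $s=p-1$.

\begin{lem}\label{lem:normal}
If $\rho$ divides $st+1$, then the stabilizer of every line has order coprime to $\rho$ and has a normal Sylow $p$-subgroup.
\end{lem}

\begin{proof}
If $p=11$, then $st+1=81$ and $\rho=3$. Since $3$ has order $5$ modulo both $11$ and $121$, the order formulae show that $121$ divides $|T|$, contrary to Lemma \ref{lem:orbits}(i). So $p\ge13$.

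The group $T$ has a faithful projective representation in characteristic $\rho$ of degree $n$, where $n$ is the natural dimension if $T$ is classical, and $n=7,7,8,26,27,27,56,248$ for the types ${}^2G_2$, $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$, respectively. We claim that
\begin{equation}\label{eq:dim}
 n<(p-1)/2,\qquad\text{or else}\qquad p=17\text{ and }n\le9.
\end{equation}
Recall that $\mu(T)\le(p-2)^3$. For the last five exceptional types, the claim follows from $\mu(T)>3^{15}$, and from $\mu(T)>3^{57}$ for $E_8$. In all other cases, $\mu(T)\ge\rho^{n-2}$. If $p\ge23$, the claim then follows from $3^{(p-5)/2}>(p-2)^3$. If $p=17$, then $3^{n-2}\le15^3$ gives $n\le9$. If $p$ is $13$ or $19$, then $\rho\ge p-2$ by Appendix \ref{app}, so $n\le5$.

Let $x\in L$ have order $p$, and let $R$ be an $x$-invariant Sylow subgroup of $K$. By Lemma \ref{lem:kernel}(ii), $\rho\nmid|K|$. The preimage of $R\langle x\rangle$ in ${\rm SL}_n(\overline{\mathbb{F}}_\rho)$ is therefore a solvable group of order coprime to $\rho$, and so it has a faithful complex representation of degree $n$. By It\^o's theorem \cite[Theorem 14.6]{Isaacs}, a finite solvable complex linear group of degree less than $p-1$ has a normal Sylow $p$-subgroup. Hence $x$ centralizes $R$. Since $K$ has an $x$-invariant Sylow subgroup for every prime, $x$ centralizes $K$.

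Suppose that $L/K$ is almost simple, with socle $S$. The image of $C_L(K)$ in $L/K$ is a nontrivial normal subgroup, so it contains $S$. The last term of the derived series of $C_L(K)$ is then a perfect central extension of $S$. Thus $S$ has a nontrivial projective representation of degree at most $n$ in characteristic $\rho$. We compare this with the lower bounds in \cite[Section 5.3]{KL}. The degree is at least $p-2$ for $A_p$ and at least $11$ for $M_{23}$. For $\PSL_d(q_0)$ we have $\rho\nmid q_0$, because $q_0$ divides $s$, and the Landazuri--Seitz bound is $q_0^{d-1}-1$. This is at least $(p-1)/2$, and it equals $15$ when $p=17$. Each case of Lemma \ref{lem:primedegree} contradicts \eqref{eq:dim}.

Therefore $L/K\le\AGL_1(p)$. It follows that $K\times\langle x\rangle$ is normal in $L$, and hence so is $\langle x\rangle$. Finally, $|L|$ divides $ps|K|$, which is coprime to $\rho$.
\end{proof}

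\begin{lem}\label{lem:notdivides}
The prime $\rho$ does not divide $st+1$.
\end{lem}

\begin{proof}
Suppose that it does. Let $\nu$ be the number of Sylow $p$-subgroups of $T$, and let $f$ be the number of lines fixed by each. By Lemma \ref{lem:normal}, every line is fixed by exactly one of them, so
\begin{equation}\label{eq:nu}
 f\nu=(t+1)(st+1)<p^3.
\end{equation}
Write $|U|=q^N$. The same lemma gives $q^N\le|T:L|\le(p-2)^3$, so $p\ge q^{N/3}+2$. Since $q$ is odd, the order formulae show that $|T|$ can have so large a prime divisor only if $T$ is one of
\[\PSL_2(q),\quad \PSL_n^\eps(q)\ (3\le n\le5),\quad \PSp_4(q),\quad G_2(q),\quad {}^2G_2(q).\]
Here $\eps=1$ denotes the linear group and $\eps=-1$ the unitary group.

For $\PSL_4^\eps(q)$ and $G_2(q)$, the bound $p\ge q^2+2$ forces $p=q^2+q+1$. For ${}^2G_2(q)$, the bound $p\ge q+2$ forces $p=q+\sqrt{3q}+1$. Both contradict $\rho\nmid p-1$.

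For $\PSL_3^\eps(q)$, $\PSp_4(q)$, and $\PSL_5^\eps(q)$, the bound shows that $p$ divides $q^2+\eps q+1$, $q^2+1$, and $(q^5-\eps)/(q-\eps)$, respectively. In the first case $p$ is a proper divisor, again because $\rho\nmid p-1$. In each case the normalizer of a Sylow $p$-subgroup is the normalizer of the corresponding cyclic maximal torus, and we obtain the following values.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
T&\text{upper bound for }p&\nu\\ \hline
\PSL_3^\eps(q)&(q^2+q+1)/3<q^2/2&q^3(q^2-1)(q-\eps)/3>q^6/8\\
\PSp_4(q)&q^2&q^4(q^2-1)^2/4>q^6\\
\PSL_5^\eps(q)&q^5&q^{10}(q-\eps)(q^2-1)(q^3-\eps)(q^4-1)/5>q^{15}
\end{array}\]
Every row contradicts \eqref{eq:nu}.

Thus $T=\PSL_2(q)$. Write $q=2pm+\eps$ with $m\ge1$ and $\eps=\pm1$. The normalizer of a Sylow $p$-subgroup is dihedral of order $2pm$, so
\[\nu=\frac{q(q+\eps)}2=2m^2s^2+m(4m+3\eps)s+D,\qquad\text{where } D=(2m+\eps)(m+\eps).\]
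From \eqref{eq:nu}, together with $st+1<s^2$ and $|T|=2pm\nu$, we deduce that
\begin{equation}\label{eq:psl2}
 2fm^2<t+1<s,\qquad fD\equiv t+1\pmod s,\qquad |H|=\frac{2m(t+1)}f.
\end{equation}
If $\eps=-1$, then $0\le fD<2fm^2$, which is incompatible with \eqref{eq:psl2}. So $\eps=1$.

We claim that $fD<2(t+1)$. If $m\ge2$, this holds because $D<4m^2$. If $m=1$, then $|H|>4$ by \eqref{eq:psl2}, and $4$ divides $|H|$ because $|\calP|$ is odd. Hence $|H|\ge8$, and $fD=6f\le 3(t+1)/2$. This proves the claim, and the congruence in \eqref{eq:psl2} now forces $fD=t+1$.

By \eqref{eq:nu}, $D(st+1)=\nu$, which simplifies to
\[(2m+1)(m+1)t=m\bigl(q+2(m+1)\bigr).\]
So $q_1:=m+1$ divides $q$ and is a power of $\rho$. Since $q_1-1$ divides $q-1$, we have $q=q_1^a$ for some $a$, and
\[2p=\frac{q-1}{q_1-1}=1+q_1+\dots+q_1^{a-1}.\]
As $q_1$ is odd, $a$ is even, and so the even number $q_1+1\ge4$ divides $2p$. Hence $q_1+1=2p$ and $m=2s$, contrary to \eqref{eq:psl2}.
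\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transitive} and Corollary \ref{cor:dual}]
The group $\PSU_4(t)$ is transitive on the points of $H(3,t^2)$. Conversely, suppose that $\Aut(\calQ)$ is transitive on points. The only generalized quadrangle of order $(4,2)$ is $H(3,4)$ \cite[Section 6.1]{fgq}, so we may assume that $p\ge11$. By Lemmas \ref{lem:simple} and \ref{lem:altspor}, $T$ is a simple group of Lie type. By Lemmas \ref{lem:divides} and \ref{lem:notdivides}, it has an orbit on lines of length coprime to its characteristic. Lemma \ref{lem:classical} then gives $\calQ\cong H(3,t^2)$. Here $t$ is an even prime power, so $t^2+1$ is a Fermat prime. The corollary follows because $Q(5,q)$ is the dual of $H(3,q^2)$.
\end{proof}

\appendix
\section{Calculations}\label{app}

For each prime $p=s+1\le29$, the table lists every $t$ such that $\sqrt{s}\le t\le s-2$ and $s+t$ divides $s^2(s-1)$, as required by Lemmas \ref{lem:basics} and \ref{lem:arith}. Each $t$ is followed in parentheses by the least nonnegative residue $e$ of $-t^2$ modulo $p$. By Theorem \ref{thm:main}(ii), an automorphism of order $p$ can exist only when $e<t$.

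\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
$p$ & $t$ with $e\ge t$ & $t$ with $e<t$ & $st+1$ when $e<t$\\ \hline
5 & & 2 (1) & 9\\ \hline
7 & 3 (5), 4 (5) & & \\ \hline
11 & 5 (8) & 8 (2) & 81\\ \hline
13 & 4 (10) & 6 (3), 10 (4) & 73, 121\\ \hline
17 & & 4 (1), 8 (4), 14 (8) & 65, 129, 225\\ \hline
19 & 9 (14) & 16 (10) & 289\\ \hline
23 & 6 (10), 11 (17) & 20 (14) & 441\\ \hline
29 & 8 (23), 21 (23) & 14 (7), 20 (6), 26 (20) & 393, 561, 729\\ \hline
\end{tabular}
\end{center}

\end{document}
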